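\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ptime}{\textnormal{\textsc{Ptime}}\xspace}
\newcommand{\stack}{\mathcal{S}\mathit{tack}}
\newcommand{\obs}{\mathcal{O}^{\mathbf{b+s}}}
\newcommand{\flow}{\leftharpoonup}
\newcommand{\p}{\mathbin{\vcenter{\hbox{$\scriptscriptstyle\bullet$}}}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\tm}[1]{\mathsf{#1}}
\newcommand{\head}{\mathtt{head}}
\newcommand{\Wp}{\bar W_p}
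\newcommand{\call}{\mathord{?}}
\newcommand{\any}{\mathord{\diamond}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\ins}[1]{\textsf{#1}}

\begin{document}

\title{Splitting Runs of Unary Logic Programs:\\
A Short Proof of the Characterization of \Ptime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Bagnol and Seiller characterized deterministic polynomial time by the
nilpotency of logic programs that handle a stack of unary function symbols. We
give a short, self-contained proof of their theorem.

Soundness rests on one remark: in a run of a nilpotent unary program, the rule
that reaches deepest into the stack is used only once. Nilpotency of a program
with $m$ rules can therefore be decided by updating a single table $m+1$
times. Completeness comes from five instruction schemes that evaluate a cell
in the tableau of a Turing machine.

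The argument also gives the optimal bound $2^m$ on the nilpotency index, and
the \Ptime-completeness of unary queries.
\end{abstract}

\begin{IEEEkeywords}
Implicit Complexity, Resolution, Logic Programming, Polynomial Time,
Prefix Rewriting, Nilpotency.
\end{IEEEkeywords}

\section{Introduction}

Implicit computational complexity describes complexity classes by the shape of
programs, with no mention of a clock or of a memory bound. One line of work,
which grew out of the geometry of interaction~\cite{Girard,AS}, puts programs
and inputs in the same algebraic structure. A program accepts an input when
their product is nilpotent. In the \emph{resolution semiring}~\cite{Bagnol},
whose elements are sets of Horn clauses with one premise, programs that keep
each variable at a fixed height capture logarithmic space~\cite{ABPS}.

Aubert, Bagnol and Seiller~\cite{ABS} showed that adding a stack of unary
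function symbols to such programs gives exactly \Ptime. This is the theorem we
reprove. Its difficulty, in both directions, is that nilpotency bounds the
runs from \emph{all} configurations at once. The rule that pops a given
symbol, for instance, terminates on every stack but is not nilpotent.

The soundness proof of~\cite{ABS} has several stages. A height bound of
Baillot and Pedicini~\cite{BP} turns nilpotency into acyclicity. The program
is saturated with products of decreasing and increasing rules, and cycles are
rotated and contracted until they are monotone. The monotone parts are then
truncated and passed to the logarithmic space algorithm of~\cite{ABPS}. Rules
of unbounded height need a further translation. Completeness relies on Cook's
characterization of \Ptime by multi-head pushdown automata~\cite{Cook}, on a
result about looping automata~\cite{LP94}, and on a re-initialization
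device~\cite{AS}. The conference version~\cite{ABS16} also proceeds by
automata and saturation, and a later characterization by
graphings~\cite{Seiller} again goes through pushdown automata.

The proof below needs none of these results. From outside it uses only most
general unifiers and the definition of a Turing machine.

For soundness, we cut a run at the step that reaches deepest into the stack.
This one cut does two jobs. It gives a recurrence for the lengths of runs
between prefixes of rules. It also shows that in a nilpotent program each half
of the run uses fewer rules than the whole, which bounds the number of times
the recurrence has to be applied. Rules are taken as they come, whatever their
height.

For completeness, we evaluate a cell of a Turing machine's tableau
recursively, and start over if the cell is rejecting. Quantification over all
configurations now helps: it searches the tableau for a rejecting cell, so
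nothing has to be initialized.

Several ideas are borrowed. The induction on the number of rules is a
two-sided form of the classical argument for termination of ground rewriting
(\cite{HL}, see \cite[Sect.~5.1]{BN}), and cutting a sequence repeatedly at a
minimum gives its Cartesian tree~\cite{Vuillemin}. Tables that summarize stack
computations go back to~\cite{AHU,Cook}; see~\cite{CH} for a survey. The
closest algorithms are the Bellman--Ford style stabilization tests
of~\cite{GS,KSSK}, which~\cite{KSSK} applies to weighted pushdown systems in
normal form. Here the cut replaces both the normal form and the general
convergence theorem. Recomputing the tape with a stack is Cook's
idea~\cite{Cook} (see also~\cite{Jones}). The representation of pointers by
terms, and the restriction of balanced flows to finitely many closed terms,
come from~\cite{ABPS,ABS}. All that we use of these ideas is proved here.

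\subsection{Outline of the paper}

Section~\ref{sec:semiring} gives the definitions and states the theorem.
Section~\ref{sec:complete} proves completeness and Section~\ref{sec:sound}
proves soundness; they can be read in either order. Section~\ref{sec:query}
derives the result of~\cite{ABS} on unary queries.

\section{The Resolution Semiring}\label{sec:semiring}

\subsection{Flows and Wirings}

We recall the setting of~\cite{ABS} and translate nilpotency into a statement
about rewriting.

\begin{notation}[terms]
First-order terms $\tm r,\tm s,\tm t$ are built from variables and from
infinitely many function symbols of each arity. These include a constant
$\star$, a unary symbol $\head$, and a binary symbol $\p$, written infix and
bracketed to the right. The \emph{height} of an occurrence in a term is its
distance to the root. The height of a term is the largest such distance.
\end{notation}

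\begin{definition}[flows and wirings]
A \emph{flow} is a pair of terms $\tm t\flow\tm s$, taken up to renaming, such
that each variable of $\tm t$ occurs in $\tm s$. For flows with no variable in
common,
\[
(\tm t\flow\tm s)(\tm t'\flow\tm s'):=\theta\tm t\flow\theta\tm s'
\]
if $\tm s$ and $\tm t'$ have a most general unifier $\theta$; otherwise the
product is undefined. A \emph{wiring} is a finite set of flows, and $0$ is the
empty one. The product $FG$ is the set of all defined $fg$ with $f\in F$ and
$g\in G$. A wiring $F$ is \emph{nilpotent} if $F^\ell=0$ for some $\ell$.
\end{definition}

\begin{definition}[runs]
A \emph{step} of $F$ consists of a flow $\tm t\flow\tm s$ of $F$ and a
substitution $\theta$ of closed terms for its variables. It leads from
$\theta\tm s$ to $\theta\tm t$. A \emph{run} of length $\ell\ge0$ is a closed
term followed by $\ell$ consecutive steps. We write $\to^*$ for runs and
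$\to^+$ for runs of positive length.
\end{definition}

\begin{lemma}[products and runs]\label{lem:runs}
A step of $FG$ leads from $\tm r$ to $\tm r'$ iff a step of $G$ followed by a
step of $F$ does. Hence $F^\ell\ne0$ iff $F$ has a run of length $\ell$, and
$F$ is nilpotent iff its runs have bounded length.
\end{lemma}

\begin{proof}
Take flows with no variable in common. A step of $\tm t'\flow\tm s'$ followed
by a step of $\tm t\flow\tm s$ is a closed substitution that unifies $\tm t'$
and $\tm s$, that is, a closed instance of their most general unifier. This
gives the first claim. The others follow because every flow has a closed
instance.
\end{proof}

\subsection{The \texorpdfstring{$\stack$}{Stack} Semiring}

\begin{definition}[stacks and rules]
A \emph{stack} is a finite sequence $u=\sy f_1\cdots\sy f_j$ of unary symbols,
with its top on the left. The empty stack is $\varepsilon$, and $u(\tm r)$
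stands for $\sy f_1(\cdots\sy f_j(\tm r)\cdots)$. The \emph{rule} $u\to v$ is
the flow $v(x)\flow u(x)$. The semiring $\stack$ consists of the finite sets
of rules.
\end{definition}

A closed term is uniquely of the form $w(\tm r)$ with the root of $\tm r$ not
unary, and rules neither read nor change $\tm r$. We therefore regard a run of
$F\in\stack$ as a run on stacks. Its steps are $uz\to vz$, where $u\to v$ is
in $F$. We call $z$ the \emph{tail} of the step.

\subsection{Words and Observations}

Fix a finite alphabet $\Sigma$ of constants other than $\star$, two
\emph{directions} $\sy l,\sy r$, and an infinite set of further constants, the
\emph{position constants}. The direction opposite to $\sy d$ is
$\bar{\sy d}$.

\begin{definition}[word representation]\label{def:word}
Let $W=\sy c_1\cdots\sy c_n\in\Sigma^*$, put $\sy c_0=\star$, and let
$p=\sy p_0,\dots,\sy p_n$ be distinct position constants. With indices modulo
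$n+1$, the wiring $\Wp$ contains, for each $i$, the flows in both directions
between the terms
\begin{gather*}
\sy c_i\p\sy r\p x\p y\p\head(\sy p_i),\\
\sy c_{i+1}\p\sy l\p x\p y\p\head(\sy p_{i+1}).
\end{gather*}
\end{definition}

\begin{definition}[observations]
A flow is \emph{balanced} if, for each variable, all its occurrences on both
sides have the same height. Consider the flows
\begin{equation}\label{eq:shape}
\sy c'\p\sy d'\p v(x)\p\tm t\ \flow\ \sy c\p\sy d\p u(x)\p\tm s
\end{equation}
where $\sy c,\sy c'\in\Sigma\cup\{\star\}$, $\sy d,\sy d'$ are directions,
$u,v$ are stacks, and $\tm t\flow\tm s$ is a balanced flow without $x$. A
\emph{balanced observation with stack} is a finite set $O$ of such flows with
no position constant. We write $\obs$ for the set of these
observations.\footnote{This unfolds the definition
$\mathcal O[\stack\p\mathcal R_{\mathbf b}]$ of~\cite{ABS}, bracketed as in
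the representation of words.} The language of $O$ is
\[
\mathcal L(O):=\{\,W\in\Sigma^*\mid O\Wp\text{ is nilpotent}\,\}.
\]
\end{definition}

The choice of $p$ does not matter, since any two choices differ by a
permutation of the position constants, which fixes $O$. Note that the flows of
$\Wp$ also have the form~\eqref{eq:shape}.

\begin{theorem}[characterization, \cite{ABS}]\label{th:main}
A language $L\subseteq\Sigma^*$ is in \Ptime iff $L=\mathcal L(O)$ for some
$O\in\obs$.
\end{theorem}

The two implications are Theorems~\ref{th:complete} and~\ref{th:sound}.

\section{Pointer Programs and \texorpdfstring{\Ptime}{Ptime} Completeness}
\label{sec:complete}

\subsection{Encoding Pointer Programs as Observations}

We first set up a readable notation for observations. Place $K\ge2$ pointers
on the circular word $\sy c_0\cdots\sy c_n$.

\begin{definition}[pointer programs]
The \emph{move} $(j,\sy c,\sy d,\sy c')$ shifts pointer $j$ by one cell in
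direction $\sy d$. It can be executed when this pointer reads $\sy c$ before
the shift and $\sy c'$ after it. An \emph{instruction} is a rule together with
a non-empty sequence of moves, and a \emph{program} is a finite set of
instructions.

A \emph{configuration} consists of any stack and any positions of the
pointers. A step applies the rule of an instruction and executes all its
moves. A program is \emph{bounded on $W$} if there is a common bound on the
lengths of its runs from all configurations.
\end{definition}

\begin{lemma}[encoding]\label{lem:encode}
For each program $M$ there is $O\in\obs$ such that $W\in\mathcal L(O)$ iff $M$
is bounded on $W$.
\end{lemma}

\begin{proof}
Give each occurrence $e$ of a move $(j,\sy c,\sy d,\sy c')$ in $M$ its own
symbol $\sy e$ of arity $K-1$. Let $\vec y$ be the list of variables
$y_1,\dots,y_K$ without $y_j$, and put
\begin{align*}
\pre_e(\tm r)&:=\sy c\p\sy d\p\tm r\p\sy e(\vec y)\p\head(y_j),\\
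\post_e(\tm r)&:=\sy c'\p\bar{\sy d}\p\tm r\p\sy e(\vec y)\p\head(y_j).
\end{align*}
The flows of $O$ are:
\begin{itemize}
\item $\pre_{e'}(x)\flow\post_e(x)$, whenever $e'$ comes right after $e$ in an
instruction;
\item $\pre_{e'}(v(x))\flow\post_e(u(x))$, whenever $e$ ends some instruction
and $e'$ begins an instruction with rule $u\to v$.
\end{itemize}
All of $y_1,\dots,y_K$ occur on both sides at the same height, so $O\in\obs$.

A run of $O\Wp$ alternates steps of $\Wp$ and of $O$. A step of $O$ keeps the
values of $y_1,\dots,y_K$, selects the next move, and applies the rule if an
instruction begins. A step of $\Wp$ between two steps of $O$ keeps the symbol
$\sy e$, so it leads from an instance of some $\pre_e(x)$ to an instance of
$\post_e(x)$. By Definition~\ref{def:word}, such steps are exactly the
executions of the move $e$, with the value $\sy p_i$ read as position $i$. A
pointer whose value is none of the $\sy p_i$ is never moved, and may be read
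as standing at position $0$.

So, apart from its first step and a partial instruction at each end, a run of
$O\Wp$ spells out a run of $M$ move by move. Conversely, a run of $M$ with
$\ell\ge1$ moves gives a run of $O\Wp$ of length $\ell-1$, which starts just
after the first rule is applied. Each instruction has a bounded, positive
number of moves, and Lemma~\ref{lem:runs} concludes.
\end{proof}

An \emph{action} is a finite set of non-empty sequences of moves. A rule with
an action abbreviates one instruction for each sequence. As relations on
pointer positions, actions are closed under union, composition and converse;
the converse of $(j,\sy c,\sy d,\sy c')$ is $(j,\sy c',\bar{\sy d},\sy c)$.
This gives the following actions, none of which depends on $W$.
\begin{itemize}
\item \emph{Shifts.} The union of $(j,\sy c,\sy d,\sy c')$ over all
$\sy c,\sy c'$ shifts pointer $j$ unconditionally.
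\item \emph{Tests.} Compose $(j,\sy c,\sy r,\sy c')$ with its converse and
take the union over $\sy c'$. This checks that pointer $j$ reads $\sy c$. By
composition and union we get a test $[\varphi]$ for every condition $\varphi$
on the letters read.
\item \emph{Counters.} View $k$ pointers as the digits in base $n+1$, lowest
first, of a number $i$ modulo $N:=(n+1)^k$. A digit is $0$ iff it reads
$\star$. The decrement $i^-$ is the union over $j\le k$ of the following: test
that the digits before $j$ are $0$ and, if $j<k$, that digit $j$ is not; then
shift digits $1,\dots,j$ to the left. The increment $i^+$ is its converse.
\end{itemize}

\subsection{Evaluating a Tableau: \texorpdfstring{\Ptime}{Ptime} Completeness}
\label{sec:tableau}

Let $L\in\Ptime$ be decided in polynomial time by a deterministic one-tape
machine. We assume that it starts in a non-halting state on cell $0$ of the
tape $\star\sy c_1\cdots\sy c_n$ followed by blanks, that it never goes left
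of cell $0$, and that it stands still after halting. Choose $k\ge2$ so that,
for all $n\ge1$, it halts within $N-2$ steps, where $N=(n+1)^k$. We may then
close the tape into a circle of $N$ cells.

The \emph{content} of a cell is its letter, together with the state if the
head is there. Let $\Gamma$ be the finite set of contents. For $0\le t<N$ and
$i$ modulo $N$, the content $S(t,i)$ of cell $i$ at time $t$ is given by the
initial row and by
\[
S(t+1,i)=\delta\bigl(S(t,i-1),S(t,i),S(t,i+1)\bigr)
\]
for a fixed map $\delta:\Gamma^3\to\Gamma$. For $n\ge1$, we have $W\notin L$
iff some $S(t,i)$ is \emph{rejecting}, that is, carries the rejecting state.

The letters read by the digits of $i$ determine $S(0,i)$. It is blank if a
digit other than the lowest is non-zero. Otherwise it is the letter read by
the lowest digit, with the initial state if that letter is $\star$.

\begin{theorem}[completeness]\label{th:complete}
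Each $L\in\Ptime$ is $\mathcal L(O)$ for some $O\in\obs$.
\end{theorem}

\begin{proof}
Use two counters $t,i$ and the stack symbols $\Gamma\cup\{\call,\#,\bot\}$.
The symbol $\call$ asks for the value of $S(t,i)$. The program has the
following rules and actions, for all $A,B,C\in\Gamma$, all
$v\in\Gamma\cup\Gamma^2$ and all rejecting $R\in\Gamma$:
\[
\begin{array}{@{}l@{\ \ }r@{\;\to\;}l@{\quad}l@{}}
\ins{base} & \call & A             & [t=0,\ S(0,i)=A]\\
\ins{down} & \call & \call\#       & [t\ne0];\ t^-;\ i^-\\
\ins{next} & v\#   & \call v\#     & i^+\\
\ins{up}   & CBA\# & \delta(A,B,C) & i^-;\ t^+;\ [t\ne0]\\
\ins{again}& R\bot & \call\bot     & [\text{true}]
\end{array}
\]
No left side is a proper prefix of another, and the tests for $\call$ exclude
one another. So each configuration $(w,t,i)$ has at most one successor.

\emph{Calls.} The run from $(\call w,t,i)$ reaches $(S(t,i)w,t,i)$ in
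$3^{t+1}-2$ steps; we refer to this part of a run as a \emph{call}. For $t=0$
it is one step \ins{base}. For $t>0$, the run performs \ins{down}, a call,
\ins{next}, a call, \ins{next}, a call, and \ins{up}. By induction the three
calls leave on the stack the contents $A,B,C$ of cells $i-1,i,i+1$ at time
$t-1$. Then \ins{up} replaces $CBA\#$ by $S(t,i)$ and restores both counters.

\emph{If some $S(t,i)$ is rejecting}, a call followed by \ins{again} leads
from $(\call\bot,t,i)$ to itself. The program is not bounded.

\emph{If no $S(t,i)$ is rejecting}, follow the run from any configuration, and
skip a whole call whenever $\call$ is on top. Skipping a call does not change
$t$. The remaining steps are of three kinds.
\begin{itemize}
\item \ins{up} increases $t$ without wrapping around, and the other two kinds
keep $t$. So it occurs at most $N-1$ times.
\item \ins{next} occurs at most twice in a row, since together with its call
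it adds one symbol above the topmost $\#$.
\item \ins{again} can only come last. After its call the stack begins with
$S(t,i)\bot$, and no rule applies.
\end{itemize}
There are thus at most $3N$ remaining steps, and at most $3N+1$ skipped calls,
each shorter than $3^N$. The program is bounded.

For $n\ge1$, the program is therefore bounded on $W$ iff $W\in L$. For $n=0$
it is bounded, since the only cell $S(0,0)$ is not rejecting. If the empty
word is not in $L$, add the rule $\varepsilon\to\varepsilon$ with the move
$(1,\star,\sy r,\star)$. This instruction loops on the empty word and cannot
be executed on any other. Now apply Lemma~\ref{lem:encode}.
\end{proof}

\section{Nilpotency in \texorpdfstring{$\stack$}{Stack} and
\texorpdfstring{\Ptime}{Ptime} Soundness}\label{sec:sound}

\subsection{The Splitting Technique}

Fix $F\in\stack$ with $m$ rules. Appending the same stack to every stack of a
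run gives a run. So from a rule $f=(u\to v)$ of $F$, runs $\alpha:a\to^*u$ and
$\beta:v\to^*b$, and a stack $z$, we can form the run
\[
(\alpha f\beta)z:\qquad az\to^*uz\to vz\to^*bz .
\]

\begin{lemma}[splitting]\label{lem:split}
Every run of positive length has the form $(\alpha f\beta)z$. If $F$ is
nilpotent, then $f$ is used neither in $\alpha$ nor in $\beta$.
\end{lemma}

\begin{proof}
Choose a step whose tail $z$ is shortest, and let $f=(u\to v)$ be its rule.
The tails of two consecutive steps are suffixes of the same stack, and are at
least as long as $z$. If one ends with $z$, so does the other. Hence all tails
end with $z$, and erasing $z$ throughout gives $\alpha$ and $\beta$.

If $\beta$ uses $f$ with tail $w$, then $u\to v\to^*uw$, and so
$uw^j\to^+uw^{j+1}$ for all $j$. If $\alpha$ uses $f$ with tail $w$, then
$uw\to vw\to^*u$, and so $uw^{j+1}\to^+uw^j$ for all $j$. In both cases $F$
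has arbitrarily long runs.
\end{proof}

Let $E_0$ be the set of runs of length $0$, and let $E_{k+1}$ consist of $E_0$
and of all runs $(\alpha f\beta)z$ with $\alpha,\beta\in E_k$. By induction
$E_k\subseteq E_{k+1}$, and the runs in $E_k$ have length less than $2^k$.

\begin{corollary}[depth of splitting]\label{cor:depth}
Every run belongs to some $E_k$. If $F$ is nilpotent, every run belongs to
$E_m$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:split} and induction on $k$. A run of length at most $k$ is
in $E_k$. If $F$ is nilpotent, so is a run that uses at most $k$ distinct
rules.
\end{proof}

The outer ends of $\alpha$ and $\beta$ are prefixes of the ends of
$(\alpha f\beta)z$, and their inner ends are the sides of a rule. This tells
us which runs to tabulate.

\begin{definition}[table]
Let $Q$ consist of all prefixes of the sides of the rules of $F$, and of a
wildcard $\any$ that stands for an arbitrary stack. For $a,b\in Q$, let
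$T_k(a,b)$ be the greatest length of a run in $E_k$ from $a$ to $b$, or
$-\infty$ if there is none. An argument $\any$ leaves that end of the run
unconstrained.
\end{definition}

Thus $T_0(a,b)$ is $0$ if $a=b$ or $\any\in\{a,b\}$, and $-\infty$ otherwise.
With the convention $\any z=\any$, the definition of $E_{k+1}$ says that
$T_{k+1}(a,b)$ is the maximum of $T_0(a,b)$ and of the numbers
\begin{equation}\label{eq:rec}
T_k(a',u)+1+T_k(v,b'),
\end{equation}
where $u\to v$ ranges over $F$, and $(a',b')$ over the pairs such that $a=a'z$
and $b=b'z$ for some stack $z$. These $a',b'$ are again in $Q$. So $T_{k+1}$
is obtained from $T_k$ by a map that does not depend on $k$.

\begin{theorem}[nilpotency is in \Ptime]\label{th:nilp}
$F$ is nilpotent iff $T_{m+1}=T_m$. This can be decided in time polynomial in
the size of $F$, with no restriction on its height.
\end{theorem}

\begin{proof}
If $F$ is nilpotent, then $E_{m+1}=E_m$ by Corollary~\ref{cor:depth}, so
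$T_{m+1}=T_m$. Conversely, if $T_{m+1}=T_m$, then $T_k=T_m$ for all $k\ge m$.
Every run is in some $E_k$, so its length is at most $T_m(\any,\any)<2^m$.

The size of $Q$ is linear in that of $F$. Each of the $m+1$ updates computes
$|Q|^2$ entries, each from at most $m|Q|^2$ sums~\eqref{eq:rec}, and the
finite entries have at most $m+1$ bits.
\end{proof}

\begin{remark}[nilpotency index]
By Corollary~\ref{cor:depth}, a wiring $F\in\stack$ with $m$ rules is
nilpotent iff $F^{2^m}=0$. The exponent is optimal, as the binary counter
of~\cite{ABS} shows once its reset rule is removed. Take the rules
$\sy1^j\sy0\to\sy0^j\sy1$ for $0\le j<m$. Number the places of a stack from
$0$ at the top, and sum $2^j$ over the places $j<m$ that hold $\sy1$. Each
step increases this sum by one, so the wiring is nilpotent. The run from
$\sy0^m$ to $\sy1^m$ has length $2^m-1$.
\end{remark}

\subsection{\texorpdfstring{\Ptime}{Ptime} Soundness}

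It remains to remove the balanced part of an observation. Only polynomially
many of its values matter, and we store the current one on top of the stack.

\begin{proposition}[reduction to $\stack$]\label{prop:red}
Fix $O\in\obs$. From $W$ one can compute in polynomial time an element of
$\stack$ that is nilpotent iff $O\Wp$ is.
\end{proposition}

\begin{proof}
Put $V:=\Wp$ and write the flows of $O$ and $V$ in the form~\eqref{eq:shape}.
Let $\Phi$ consist of $\star$ and of the function symbols in their balanced
parts $\tm t\flow\tm s$. Let $h$ exceed the heights of these terms
$\tm s,\tm t$; it can be chosen independently of $W$. Let $\mathcal B$ be the
set of closed terms over $\Phi$ of height at most $h$. The arities are bounded
and $\Phi$ has size linear in $n$, so $\mathcal B$ can be listed in polynomial
time.

For $F\in\{O,V\}$, let $\hat F\in\stack$ contain the rule
\[
\langle\sy c,\sy d,\theta\tm s\rangle\,u\ \to\
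\langle\sy c',\sy d',\theta\tm t\rangle\,v
\]
for each flow~\eqref{eq:shape} of $F$ and each $\theta$ with
$\theta\tm s,\theta\tm t\in\mathcal B$. The triples are new unary symbols. We
output $\hat O\hat V$. This takes polynomial time: the rules are found by
matching $\tm s$ against $\mathcal B$, and are multiplied by comparing
prefixes. By Lemma~\ref{lem:runs}, it suffices to give a map on terms that
sends steps of $\hat F$ to steps of $F$, and one that sends steps of $F$ to
steps of $\hat F$, both independent of $F$.

The first is
$\langle\sy c,\sy d,\tm b\rangle(\tm r)\mapsto\sy c\p\sy d\p\tm r\p\tm b$.
For the second, prune closed terms by $\pi_0\tm b:=\star$ and
\[
\pi_{j+1}\sy f(\tm b_1,\dots,\tm b_q):=
\begin{cases}
\sy f(\pi_j\tm b_1,\dots,\pi_j\tm b_q)&\text{if }\sy f\in\Phi,\\
\star&\text{otherwise.}
\end{cases}
\]
Then $\pi_h$ has values in $\mathcal B$. Given a balanced part
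$\tm t\flow\tm s$ and a closed substitution $\theta$, put
$\theta'y:=\pi_{h-j}(\theta y)$, where $j$ is the common height of the
occurrences of $y$. Then $\pi_h(\theta\tm s)=\theta'\tm s$ and
$\pi_h(\theta\tm t)=\theta'\tm t$. Hence
\[
\sy c\p\sy d\p\tm r\p\tm b\ \mapsto\
\langle\sy c,\sy d,\pi_h\tm b\rangle(\tm r)
\]
sends steps of $F$ to steps of $\hat F$.
\end{proof}

\begin{theorem}[soundness]\label{th:sound}
For each $O\in\obs$, the language $\mathcal L(O)$ is in \Ptime.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:nilp} to the output of Proposition~\ref{prop:red}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Unary Logic Programming}\label{sec:query}

The table and the tableau also give the result of~\cite{ABS} on queries. A
closely related statement, the \Ptime-completeness of membership for prefix
grammars, is due to Lohrey and Petersen~\cite{LP05}.

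\begin{definition}[unary query]
A \emph{closed unary term} is a term $w(\sy c)$ with $w$ a stack and $\sy c$ a
constant. A \emph{unary query} $(D,P,G)$ consists of a finite set $D$ of such
terms, a wiring $P\in\stack$, and one more such term $G$. It \emph{succeeds}
if resolution derives $G$ from the facts $D$ and the clauses $P$, that is, if
some run of $P$ leads from an element of $D$ to $G$.
\end{definition}

\begin{theorem}[\Ptime-completeness]
Deciding whether a unary query succeeds is \Ptime-complete under logarithmic
space reductions.
\end{theorem}

\begin{proof}
Read $w(\sy c)$ as the stack $w\sy c$, where $\sy c$ is now a stack symbol
that occurs in no rule. Build the tables for $P$, after adding to $Q$ the
prefixes of $G$ and of the elements of $D$. The set of pairs at which $T_k$ is
finite grows with $k$, and by~\eqref{eq:rec} it determines the next such set.
It is therefore constant from $k=|Q|^2$ on. By Corollary~\ref{cor:depth}, the
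query succeeds iff $T_k(d,G)$ is finite for this $k$ and some $d\in D$.

For hardness we treat the tableau of Section~\ref{sec:tableau} as~\cite{ABS}
treats circuits. Given $L\in\Ptime$ and a non-empty $W$, take a stack symbol
$A_{t,i}$ for each content $A$ and each cell $(t,i)$. Take the rules
\begin{align*}
A_{0,i}&\to\varepsilon&&\text{if }A=S(0,i),\\
A'_{t+1,i}&\to A_{t,i-1}B_{t,i}C_{t,i+1}&&\text{if }A'=\delta(A,B,C).
\end{align*}
Their left sides are single symbols, so a stack rewrites to $\varepsilon$ iff
each of its symbols does. By induction on $t$, we have
$A_{t,i}\to^*\varepsilon$ iff $A=S(t,i)$. Let $D$ consist of the terms
$A_{t,i}(\star)$ in which $A$ carries the accepting state, and let $G=\star$.
This query is computable in logarithmic space, and succeeds iff $W\in L$. The
empty word is sent to a fixed query with the right answer.
\end{proof}

\section{Perspectives}

Lemma~\ref{lem:split} relies on the fact that two suffixes of one stack are
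comparable. This is what makes the deepest step of a run leave a tail that no
other step touches. Other semirings with such an untouched part would be
natural places to try the same argument. We have not optimized the running
time of the table; the methods surveyed in~\cite{CH} suggest that there is
room to do so.

\end{document}
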